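\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\PG{\mathbf{PG}}
\def\AG{\mathbf{AG}}
\def\GF{\mathbf{GF}}
\def\F{\mathbb{F}}
\def\T{\mathcal{T}}
\def\eop{\hspace*{\fill}$\blacksquare$}

\title{On ovals and large $k$-arcs in Hall planes and related planes of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a projective plane of odd order $q$ which arises from $\AG(2,q)$ by replacing $m$ parallel classes in an arbitrary way. Segre's two theorems on arcs of $\PG(2,q)$ are extended to $\pi$. For $q>40$ and $m\le q/4-\sqrt q$ the affine points of every oval of $\pi$ lie on a conic; this can fail for $m=(q-1)/2$. For $q>1000$ and $m\le q/30$ the same holds for every $k$-arc with $k\ge q-\sqrt q/5+4$. It follows that each Hall plane of odd order at least $81$ has just one oval, up to collineation. From order $37^2$ on, its second largest complete arc is unique as well.
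\end{abstract}

\maketitle

\section{Introduction}

In a projective plane of order $q$, a set of $k$ points meeting every line at most twice is called a {\em $k$-arc}. It is {\em complete} if it is maximal with respect to inclusion. Throughout, $q$ is odd. Then $k\le q+1$, and a $(q+1)$-arc is an {\em oval}. An oval has one tangent at each of its points, and no three of its tangents are concurrent \cite{Qv}. A {\em conic} is always irreducible.

\begin{theorem}[Segre \cite{Se55,Se67}]
\label{segre}
\begin{itemize}
\item[{\rm(i)}] Every oval of $\PG(2,q)$, $q$ odd, is a conic.
\item[{\rm(ii)}] Every $k$-arc of $\PG(2,q)$, $q$ odd, with $k>q-\frac14\sqrt q+\frac74$ lies on a conic.
\end{itemize}
\end{theorem}

Blokhuis, Kov\'acs, Nagy and Sz\H{o}nyi \cite{BKNS} point out that no embedding theorems of this kind are known for non-Desarguesian planes. Work on these planes has concentrated on the converse question of which conics of $\PG(2,q)$ remain arcs when some lines are replaced; see \cite{Ko,OP,BKNS,BHJ}.

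Let $D$ be a set of $m$ points on the line at infinity $\ell_\infty$ of $\AG(2,q)$. A line of $\AG(2,q)$ is {\em old} if its point at infinity is not in $D$. An {\em $m$-modification} of $\AG(2,q)$ is an affine plane on the same point set which, for some such $D$, has all old lines among its lines. Its other lines are {\em new}; they form $m$ parallel classes. It need not be a translation plane.

If $q=r^2$, if $D$ is a Baer subline, and if the new lines are the affine parts of the Baer subplanes containing $D$, then the projective closure is the {\em Hall plane} $H(r^2)$. Two large arcs of $H(r^2)$ are known.

\begin{theorem}[see \cite{Sz,OP} and {\cite[Section 7]{BKNS}}]
\label{known}
Let $q=r^2$ with $r>3$ odd, let $c$ be a non-square of $\GF(q)$, and let $C$ be the conic $XY=c$.
\begin{itemize}
\item[{\rm(I)}] If $D$ consists of the slopes $\mu$ with $\mu^{r+1}=1$, then $C$ is an oval of $H(r^2)$.
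\item[{\rm(II)}] If $D$ consists of the slopes in $\GF(r)\cup\{\infty\}$, then the affine points of $C$ form a complete $(q-1)$-arc of $H(r^2)$.
\end{itemize}
\end{theorem}

An arc having one of these forms in suitable affine coordinates is said to be of {\em type} I or II. We first extend Theorem \ref{segre}(i).

\begin{theorem}
\label{ovals}
Let $\pi$ be the projective closure of an $m$-modification of $\AG(2,q)$, with $q$ odd, $q>40$ and
\begin{equation}
m\le q/4-\sqrt q .
\end{equation}
Then the affine points of any oval of $\pi$ lie on a conic of $\PG(2,q)$.
\end{theorem}

The corresponding extension of Theorem \ref{segre}(ii) is as follows.

\begin{theorem}[Main Theorem]
\label{main}
Let $\pi$ be the projective closure of an $m$-modification of $\AG(2,q)$, with $q$ odd, $q>1000$ and $m\le q/30$. If $K$ is a $k$-arc of $\pi$ with
\begin{equation}
k\ge q-\sqrt q/5+4,
\end{equation}
then the affine points of $K$ lie on a conic of $\PG(2,q)$.
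\end{theorem}

For Hall planes these results lead to a classification.

\begin{theorem}
\label{hall}
Let $r$ be odd.
\begin{itemize}
\item[{\rm(i)}] For $r\ge9$ every oval of $H(r^2)$ is of type {\rm I}.
\item[{\rm(ii)}] For $r\ge37$ every complete $k$-arc of $H(r^2)$ with $k\ge r^2-r/5+4$ is of type {\rm I} or {\rm II}.
\end{itemize}
Any two arcs of the same type are equivalent under a collineation of $H(r^2)$.
\end{theorem}

The proofs rest on Segre's lemma of tangents and his envelope of tangents \cite{Se67}. An arc of $\pi$ may have many collinear triples in $\AG(2,q)$, so polynomials have to be replaced by rational functions. Forms of the lemma for sets which are not arcs were used before in \cite{BSW,BC}. The poles are cleared by an auxiliary polynomial, as in Berlekamp--Welch decoding, and the point is then to show that this polynomial can be taken of very small degree. We also need the following bound.

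\begin{theorem}[\cite{AP}]
\label{weil}
An absolutely irreducible plane curve of degree $e$ defined over $\GF(q)$ has at most $q+1+(e-1)(e-2)\sqrt q$ points in $\PG(2,q)$.
\end{theorem}

By B\'ezout's theorem, an absolutely irreducible curve of degree $e$ with more than $e^2$ points in $\PG(2,q)$ is defined over $\GF(q)$.

\section{An envelope for the old tangents}

Let $S=\{P_1,\dots,P_n\}$ be a set of points of $\AG(2,q)$, and let $D$ be any subset of $\ell_\infty$. An old line meeting $S$ in exactly one point is an {\em old tangent}; if it meets $S$ in exactly two points it is an {\em old secant}. In this section $m$ and $\tau\ge1$ are integers for which the following conditions hold.
\begin{itemize}
\item[(S1)] No old line contains three points of $S$.
\item[(S2)] Each point of $S$ is on at most $\tau$ old tangents.
\item[(S3)] Each point of $S$ is joined to at most $m$ other points of $S$ by lines of $\AG(2,q)$ which are not old.
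\end{itemize}

Let $\F$ be the algebraic closure of $\GF(q)$. Choose affine coordinates over $\F$ in such a way that no line of $\AG(2,q)$ is vertical. The slopes of the lines of $\AG(2,q)$ then form a set $M\subset\F$ of size $q+1$, and we regard $D$ as a subset of $M$. If $P_i=(a_i,b_i)$, then the $a_i$ are distinct.

The line $Y=xX+y$ is represented by the point $z=(x,y)$ of the dual plane. We call $z$ {\em rational} if it represents a line of $\AG(2,q)$; fields of definition in the dual plane refer to this $\GF(q)$-structure. The non-vertical lines through $P_i$ are the points of the line
\[
L_i:\ y=\ell_i(x),\qquad \ell_i(x)=b_i-a_ix .
\]
No two lines $L_i$ are parallel. Let $\nu(z)$ be the number of lines $L_i$ through $z$, that is, the number of points of $S$ on the line represented by $z$. Let $\T$ be the set of points representing old tangents, and for $z\in\T$ let $L_z$ be the unique $L_i$ through $z$. Intersection multiplicities at affine points $z$ are denoted by $I_z(\cdot,\cdot)$.

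Put
\begin{equation}
V_i(x)=\frac{\prod_{j\ne i}\bigl(\ell_i(x)-\ell_j(x)\bigr)}{\prod_{\mu\in M\setminus D}(x-\mu)} .
\end{equation}
The degree of the numerator minus that of the denominator does not depend on $i$; call it $\delta$.

\begin{lemma}
\label{tangents}
Let $z$ be a point of $L_i$ with first coordinate $\mu$.
\begin{itemize}
\item[{\rm(i)}] The order of $V_i$ at $\mu$ is $\nu(z)-1$ if $\mu\in D$, it is $-1$ if $z\in\T$, and it is $0$ otherwise. Moreover $V_i$ has at most $m$ zeros in $\F$, counted with multiplicity, and $\delta\le m$.
\item[{\rm(ii)}] If $z$ represents the old secant $P_iP_j$, then $V_i(\mu)=-V_j(\mu)\neq0$.
\end{itemize}
\end{lemma}
{\em Proof}. \quad
The polynomial $\ell_i-\ell_j$ has degree $1$, and its root is the slope of $P_iP_j$. So (i) follows from (S1) and (S3). In (ii) we have $\ell_i-\ell_j=(a_j-a_i)(x-\mu)$. After cancelling $x-\mu$, the factor $a_j-a_i$ of $V_i$ corresponds to the factor $a_i-a_j$ of $V_j$. The remaining factors agree at $\mu$, since $\ell_i(\mu)=\ell_j(\mu)$. \eop \\

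A family $(f_i)_{i\in J}$ in $\F(x)$, with $J\subseteq\{1,\dots,n\}$, is {\em compatible at} $\mu\in\F$ if no $f_i$ has a pole at $\mu$ and the following holds. Whenever a point with first coordinate $\mu$ is on exactly $\rho\ge2$ of the lines $L_i$, $i\in J$, either $\rho=2$ and the two corresponding functions agree at $\mu$, or the $\rho$ corresponding functions all vanish at $\mu$ to order at least $\rho-1$.

\begin{lemma}
\label{glue}
Let $v\in\F(x)[y]$ be the polynomial of degree less than $|J|$ in $y$ with $v(x,\ell_i(x))=f_i(x)$ for all $i\in J$.
\begin{itemize}
\item[{\rm(i)}] If the family is compatible at $\mu$, then no coefficient of $v$ has a pole at $\mu$.
\item[{\rm(ii)}] If the family is compatible at every $\mu$ and $\deg f_i\le e$ for all $i\in J$, then $v\in\F[x,y]$ and $v$ has total degree at most $e$.
\end{itemize}
\end{lemma}
{\em Proof}. \quad
Consider Lagrange's formula
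\[
v=\sum_{i\in J}f_i\prod_{j\in J\setminus\{i\}}\frac{y-\ell_j}{\ell_i-\ell_j}.
\]
The denominator of the $i$-th term has order $\rho-1$ at $\mu$, where $\rho$ is the number of lines of the family through $(\mu,\ell_i(\mu))$. So this term can have a pole at $\mu$ only if $\rho=2$ and the two corresponding functions agree at $\mu$. In that case the two terms have simple poles with opposite residues. This proves (i).

In (ii) we have $v\in\F[x,y]$ by (i). Say $J=\{1,\dots,|J|\}$, and write $v$ in Newton's form
\[
v=\sum_j c_j(x)(y-\ell_1)\cdots(y-\ell_{j-1}),\qquad
c_j=\sum_{i\le j}\frac{f_i}{\prod_{i'\le j,\ i'\ne i}(\ell_i-\ell_{i'})}.
\]
The products in the first sum are monic in $y$, so the $c_j$ are polynomials. By the second formula $\deg c_j\le e-j+1$. \eop \\

\begin{proposition}
\label{envelope}
Assume {\rm(S1)}, {\rm(S2)}, {\rm(S3)} and
\begin{equation}
\label{size}
n>3m+4\sqrt{n\tau}.
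\end{equation}
Then there are coprime non-zero polynomials $G,\Psi\in\F[x,y]$, with $s=\deg\Psi\le2\sqrt{n\tau}$ and $\deg G=2\delta+s\le 2m+s$, such that
\begin{equation}
\label{relation}
G(x,\ell_i(x))=\Psi(x,\ell_i(x))\,V_i(x)^2\neq0,\qquad i=1,\dots,n.
\end{equation}
Every divisor $\Gamma$ of $\Psi$ of degree $e$ satisfies
\begin{equation}
\label{key}
e(n-2m-2s)\le\sum_{z\in\T}\min\{2,I_z(\Gamma,L_z)\}.
\end{equation}
In particular,
\begin{equation}
\label{quad}
s(n-2m-2s)\le2n\tau .
\end{equation}
\end{proposition}
{\em Proof}. \quad
(A) {\bf Construction of $G$ and $\Psi$.}
Let $s_0=\lfloor2\sqrt{n\tau}\rfloor$. Vanishing to order at least $2$ along $L_z$ at each $z\in\T$ imposes at most $2n\tau<\binom{s_0+2}{2}$ linear conditions. So some $\Psi_0\ne0$ of degree at most $s_0$ satisfies all of them. By Lemma \ref{tangents} the functions $\Psi_0(x,\ell_i(x))V_i(x)^2$ are polynomials of degree at most $2\delta+s_0$, and they are compatible at every $\mu$. They are not all zero, as $s_0<n$. By Lemma \ref{glue} they are the restrictions to the lines $L_i$ of a polynomial $G_0\neq0$ of degree at most $2\delta+s_0$.

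Divide $G_0$ and $\Psi_0$ by their greatest common divisor to obtain $G$ and $\Psi$. The equality in (\ref{relation}) holds for every $L_i$ which is not a component of $\Psi_0$. Let $L_i$ be one of the at most $s_0$ remaining lines. Multiplying the difference of the two sides by the square of the reduced denominator of $V_i$, we get a polynomial of degree at most $2m+s_0$. By Lemma \ref{tangents}(ii) it vanishes at the slope of each old secant $P_iP_j$ for which $L_j$ is not a component of $\Psi_0$. These slopes are distinct by (S1), and by (S3) there are at least $n-m-s_0$ of them. By (\ref{size}) this number exceeds $2m+s_0$. So the equality holds for all $i$.

As $G$ and $\Psi$ are coprime, neither of them vanishes identically on any $L_i$. Since $\deg G+\deg\Psi<n$, some $L_i$ meets neither curve at infinity. Comparing degrees on this line gives $\deg G=2\delta+s$.

(B) {\bf A local inequality.}
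Let $z$ be a point on at least one line $L_i$, with first coordinate $\mu$. Let $F_z$ be the product of the factors $y-\ell_i(x)$ which vanish at $z$.

First let $z\notin\T$. The functions $V_i^2$ with $z\in L_i$ are compatible at $\mu$. So by Lemma \ref{glue}(i) they are the restrictions of an element $v$ of the local ring $\mathcal O_z$ of the plane at $z$. By (\ref{relation}), $G-\Psi v$ is divisible by $F_z$ in $\mathcal O_z$. Hence $(\Gamma,G)\subseteq(\Gamma,F_z)$, and so
\begin{equation}
\label{loc1}
I_z(\Gamma,F_z)\le I_z(\Gamma,G).
\end{equation}

Next let $z\in\T$, and put $a=I_z(\Gamma,L_z)$. By (\ref{relation}), $I_z(G,L_z)=I_z(\Psi,L_z)-2\ge a-2$. Hence
\begin{equation}
\label{loc2}
I_z(\Gamma,G)\ge\dim\mathcal O_z/(\Gamma,G,F_z)=\min\{a,I_z(G,L_z)\}\ge a-\min\{2,a\}.
\end{equation}

(C) {\bf Summation.}
At most $e\le s$ lines $L_i$ meet $\Gamma$ at infinity, so $\sum_zI_z(\Gamma,F_z)\ge e(n-s)$. By B\'ezout's theorem $\sum_zI_z(\Gamma,G)\le e(2m+s)$. Adding (\ref{loc1}) and (\ref{loc2}) over all $z$ gives (\ref{key}). For $\Gamma=\Psi$ we obtain (\ref{quad}), since $|\T|\le n\tau$. \eop \\

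\section{A first application: ovals}

Let $K$ be an arc in the projective closure $\pi$ of an $m$-modification, and let $S$ be the set of its $n$ affine points. Clearly (S1) holds. Two affine points which are on no old line are on a new line, and each affine point is on exactly $m$ new lines. So (S3) holds too. \\

{\em Proof of Theorem \ref{ovals}}. \quad
Let $K$ be an oval, so $q-1\le n\le q+1$. If $K$ contains points at infinity of old lines, we add these points to $D$, keeping the value of $m$. No line through such a point contains two points of $S$, so (S1) and (S3) remain true. Now every old tangent of $S$ is a tangent of $K$. Hence (S2) holds with $\tau=1$, and no three points of $\T$ are collinear.

Of the $n$ tangents of $K$ at the points of $S$, none passes through a point of $K$ at infinity, and at most $2m$ are new lines. So
\begin{equation}
\label{many}
|\T|\ge n-2m .
\end{equation}
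The hypotheses $q>40$ and $m\le q/4-\sqrt q$ give
\begin{equation}
\label{num}
n>3m+4\sqrt n,\qquad n>4m+16,\qquad n>2m+5\sqrt n .
\end{equation}
By the first inequality Proposition \ref{envelope} applies. By the other two, (\ref{quad}) fails for $s=4$ and for $s=2\sqrt n$. Its left-hand side is concave in $s$, so $s\le3$. By (\ref{relation}) the curve $\Psi$ contains $\T$, so $s\ge1$. There are three cases.

(A) {\bf $\Psi$ has a linear factor.}
By (\ref{key}) this line contains at least $n-2m-6>2$ points of $\T$, a contradiction.

(B) {\bf $\Psi$ is an irreducible cubic.}
By (\ref{key}),
\begin{equation}
\label{cubic}
2|\T|\ge3(n-2m-6)\ge\tfrac32q+6\sqrt q-21 .
\end{equation}
In particular $\Psi$ is defined over $\GF(q)$. Fix a point $z\in\T$ which is non-singular on $\Psi$. Projection from $z$ has degree $2$ and $q$ is odd, so at most four other non-singular points have their tangent through $z$. Also, $\Psi$ has at most one singular point, and the tangent at $z$ contains at most one further point of $\Psi$. Hence for at least $|\T|-7$ points $z'\in\T$ the line $zz'$ meets the projective curve $\Psi$ in a third point. These third points are distinct, defined over $\GF(q)$, and not in $\T$. So Theorem \ref{weil} gives $2|\T|-7\le q+1+2\sqrt q$. This contradicts (\ref{cubic}), as $q>40$.

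(C) {\bf $\Psi$ is a conic.}
Let $J$ be the set of indices $i$ for which $L_i$ contains a point of $\T$. By (\ref{many}) and (\ref{num}), $|J|>2m+2$. By (\ref{relation}) each $L_i$ with $i\in J$ is tangent to $\Psi$ at its point of $\T$. Choose a basis $x_0,x_1,x_2$ for the polynomials of degree at most $1$ such that $\Psi=x_1^2-x_0x_2$ and such that no $L_i$ is the line $x_0=0$. For $i\in J$ the line $L_i$ then has an equation
\[
x_2-2\theta_ix_1+\theta_i^2x_0=0 .
\]
Let $w_i\in\F[x]$ be the restriction of $x_1-\theta_ix_0$ to $L_i$. Then $\Psi=w_i^2$ on $L_i$, and $w_i=-w_j$ at $L_i\cap L_j$.

By Lemma \ref{tangents} the functions $w_iV_i$, $i\in J$, are polynomials of degree at most $\delta+1$, compatible at every $\mu$. So they are the restrictions of a polynomial $R$ of degree at most $\delta+1$. Now $G-R^2$ has degree at most $2m+2$ and vanishes on $|J|$ lines. Hence $G=R^2$.

Consequently, by (\ref{relation}), the restriction of $\Psi$ to $L_i$ is a square for every $i=1,\dots,n$. So all lines $L_i$ are tangent to the projective conic $\Psi$. As $q$ is odd, $S$ lies on the dual conic. This conic contains at least five points of $\PG(2,q)$, so it is defined over $\GF(q)$. \eop \\

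\section{Main Theorem}

{\em Proof of Theorem \ref{main}}. \quad
Let $S$ be the set of the $n\ge k-2$ affine points of $K$, and put $t=q+2-n$. Then $1\le t\le\sqrt q/5$. Conditions (S1) and (S3) hold as in Section 3. A point of $S$ is on $q+1-m$ old lines, at least $n-1-m$ of which are secants. So (S2) holds with $\tau=t$. From $q>1000$ we get
\begin{equation}
\label{small}
t\le n/100,\qquad m\le0.034\,n .
\end{equation}
Hence (\ref{size}) holds. Let $G,\Psi,s$ be as in Proposition \ref{envelope}.

(A) {\bf Each irreducible factor of $\Psi$ has degree at most $2$.}
We have
\[
n-2m-\tfrac92t\ge\tfrac{14}{15}q+2-\tfrac{11}{10}\sqrt q>0.9\,q .
\]
So (\ref{quad}) fails for $s=9t/4$. By (\ref{small}) it also fails for $s=2\sqrt{nt}$. By concavity,
\begin{equation}
\label{sbound}
s<9t/4\le0.45\sqrt q,\qquad n-2m-2s>0.9\,q .
\end{equation}
Let $\Gamma$ be an irreducible factor of $\Psi$, of degree $e$. By (\ref{key}) it contains more than $0.45\,eq>e^2$ points of $\T$, so it is defined over $\GF(q)$. If $e\ge3$, then $e\le0.45\sqrt q$ gives
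\[
q+1+(e-1)(e-2)\sqrt q\le q+1+0.45\,q\Bigl(e-3+\frac2e\Bigr)<0.45\,eq ,
\]
contradicting Theorem \ref{weil}.

(B) {\bf If some factor $\Gamma$ of $\Psi$ is a conic, then $S$ lies on a conic.}
Here the right-hand side of (\ref{key}) exceeds $1.8\,q$, while it has at most $q+1$ non-zero terms. So more than $0.8\,q-1$ lines $L_i$ are tangent to $\Gamma$. The corresponding points $P_i$ lie on the dual conic $C$, and hence $|C\setminus S|<0.2\,q+2$.

Suppose that $P\in S\setminus C$. At least $(q-1)/2$ secants of $C$ pass through $P$, and more than $0.3\,q-3$ of them meet $C$ in two points of $S$. By (S1) none of the latter is old. This contradicts (S3), so $S\subseteq C$.

(C) {\bf Assume, for a contradiction, that $\Psi$ is a constant or a product of linear factors.}
By (\ref{key}) and (\ref{sbound}) each line of $\Psi$ contains more than $0.9\,q>\deg G+s$ points of $\T$. One of these points, say $z$, is neither on $G$ nor on another line of $\Psi$. By (\ref{relation}), $I_z(\Psi,L_z)=2$, so the line has multiplicity $2$ in $\Psi$. Therefore we can write
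\[
\Psi=\Lambda^2,\qquad G=HR^2,
\]
where $\Lambda$ is a product of $s/2$ distinct lines and $H$ is square-free, of degree $h\le2m+s$.

(C.1) {\bf First, let $h=0$.}
We may take $H=1$. By (\ref{relation}) there are signs $\varepsilon_i=\pm1$ with $R=\varepsilon_i\Lambda V_i$ on $L_i$. If $P_iP_j$ is an old secant and the point $L_i\cap L_j$ is not on $\Lambda$, then Lemma \ref{tangents}(ii) gives $\varepsilon_i=-\varepsilon_j$. So for each $i$ at least $n-1-m-s/2>n/2$ indices have the sign opposite to $\varepsilon_i$. Then both signs occur more than $n/2$ times, a contradiction.

(C.2) {\bf Next, let $h>0$.}
We count the affine intersections of $H$ with the lines $L_i$. At most $h$ of these lines meet $H$ at infinity, so
\begin{equation}
\label{lower}
\sum_z\sum_iI_z(H,L_i)\ge h(n-h).
\end{equation}
Let $z$ be a point of $H$ on some $L_i$. Let $\kappa_z$ and $\lambda_z$ be the multiplicities of $H$ and $\Lambda$ at $z$. Put $\rho_z=\nu(z)-1$ if the first coordinate of $z$ is in $D$, and $\rho_z=0$ otherwise. Let $\omega_z=\lambda_z+\rho_z$. By (\ref{relation}) and Lemma \ref{tangents}(i), for each $L_i$ through $z$ the number $I_z(H,L_i)$ is even, and
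\[
\kappa_z\le I_z(H,L_i)\le2\omega_z .
\]
In particular $\omega_z\ge1$, and so, using (S1), $\nu(z)\le\omega_z+1$.

If $\kappa_z=1$, then by parity each $L_i$ through $z$ is the tangent of $H$ at $z$. Hence $\nu(z)=1$ and $\rho_z=0$, and $z$ contributes at most $2\lambda_z$ to the sum in (\ref{lower}).

If $\kappa_z\ge2$, then at most $\kappa_z$ lines through $z$ are tangent to $H$ at $z$, and each other line meets $H$ there with multiplicity $\kappa_z$. So $z$ contributes at most
\[
\nu(z)\kappa_z+\kappa_z(2\omega_z-\kappa_z)\le3\kappa_z\omega_z .
\]
Consequently
\begin{equation}
\label{upper}
h(n-h)\le3\sum_z\kappa_z\lambda_z+3\sum_{\kappa_z\ge2}\kappa_z\rho_z .
\end{equation}
As $H$ and $\Lambda$ are coprime, $\sum\kappa_z\lambda_z\le hs/2$. As $H$ is square-free, $\sum\kappa_z(\kappa_z-1)\le h(h-1)$, and so $\sum_{\kappa_z\ge2}\kappa_z^2\le2h^2$. Further, $\sum\rho_z(\rho_z+1)$ is at most the number of ordered pairs of points of $S$ whose joining line is not old. So $\sum\rho_z^2\le nm$ by (S3). Now (\ref{upper}) and the Cauchy--Schwarz inequality give
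\[
n\le h+\tfrac32s+3\sqrt{2nm}\le2m+\tfrac52s+3\sqrt{2nm}.
\]
By (\ref{small}) and (\ref{sbound}) the right-hand side is at most $(0.068+0.057+0.783)\,n<n$, a contradiction.

So (C) cannot occur, and the theorem follows from (A) and (B). \eop \\

\section{Corollaries}

For the Hall plane we use two known facts about conics.

\begin{lemma}[Segre and Korchm\'aros; see {\cite[Section 3]{BKNS}}]
\label{SK}
Let $C$ be a conic of $\PG(2,q)$, $q$ odd, and take three distinct points of $\ell_\infty\setminus C$. Consider the triangles of affine points of $C$ whose sides pass through these three points. If $\ell_\infty$ is tangent to $C$, there is exactly one such triangle. If $\ell_\infty$ is not tangent to $C$, and exactly one or all three of the points are external to $C$, there are exactly two.
\end{lemma}

\begin{lemma}[{\cite[Section 5]{BKNS}}]
\label{ext}
Let $C$ be a conic of $\PG(2,r^2)$, with $r\ge9$ odd, and let $D$ be a Baer subline of $\ell_\infty$ containing no external point of $C$. Then $C$ meets $\ell_\infty$ in two points, which either both belong to $D$ or are conjugate with respect to $D$.
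\end{lemma}

{\em Proof of Theorem \ref{hall}}. \quad
Let $K$ be an arc as in (i) or (ii), let $S$ be the set of its $n$ affine points, and put $q=r^2$ and $t=q+2-n$. In (i) we have $t\le3$, and in (ii) we have $t\le r/5$. So in both cases $3t\le r$. As $m=r+1$, Theorem \ref{ovals} or Theorem \ref{main} shows that $S$ lies on a conic $C$. Put $j=|C\cap\ell_\infty|$. Exactly $t-1-j$ affine points of $C$ are not in $S$.

(A) {\bf $D$ contains no external point of $C$.}
Suppose that $Q\in D$ is external. Consider the triangles of affine points of $C$ whose sides pass through $Q$ and two further points of $D$. Each of them lies in a Baer subplane containing $D$, hence on a new line. So each has a vertex outside $S$.

The set $D\setminus(C\cup\{Q\})$ has at least $r-j$ points. Among them there are at least $(r-j)(r-j-2)/4$ pairs consisting of two external points or of two internal points. So by Lemma \ref{SK} there are at least $(r-j)(r-j-2)/2$ of our triangles. This also holds if $\ell_\infty$ is a tangent, since then every pair gives a triangle.

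An affine point of $C$ is a vertex on the side through $Q$ in at most $r$ of these triangles, and it is the opposite vertex in at most $r/2$ of them. Hence
\[
\tfrac32r(t-1-j)\ge\tfrac12(r-j)(r-j-2)\ge\tfrac12r(r-2-2j).
\]
So $3t\ge r+1$, a contradiction.

(B) {\bf The conic $C$ is as in Theorem \ref{known}.}
By Lemma \ref{ext} there are affine coordinates over $\GF(q)$ in which $C$ is $XY=c$ and $D$ has one of the two forms in Theorem \ref{known}. In both forms the finite non-zero slopes in $D$ are squares of $\GF(q)$, and so is $-1$. The tangents of $C$ at its affine points have the slopes $-c/X^2$. So, by (A), $c$ is a non-square. Let $A$ be the corresponding arc of type I or II.

(C) {\bf $K=A$.}
Let $Q\notin A$ be a point at infinity of $H(r^2)$. We show that at least $(r-1)^2/2$ lines through $Q$ contain two affine points of $A$.

If the affine lines through $Q$ are old, then $Q$ is a point of $\PG(2,q)$ off the conic $C$. If $A$ is of type I, then $Q$ is a point off an oval of $H(r^2)$. In either case there are at least $(q-3)/2$ such lines.

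There remains the case where $A$ is of type II and the affine lines through $Q$ are the translates of $\lambda\,\GF(r)^2$, for some $\lambda\in\GF(q)^*$. The points $(u,c/u)$ and $(u',c/u')$ are on such a line exactly when $u'=\gamma c/u$ with $\gamma\in\GF(r)^*$ and $u-u'\in\lambda\,\GF(r)$. As $c$ is a non-square, $u$ and $c/u$ are linearly independent over $\GF(r)$. So a suitable $\gamma$ exists unless $u$ or $c/u$ belongs to $\lambda\,\GF(r)$. This excludes $2(r-1)$ values of $u$ and leaves $(r-1)^2/2$ lines.

As $(r-1)^2/2>t$, some line through $Q$ contains two points of $S$, so $Q\notin K$. Hence $K\subseteq A$, and $K=A$ since $K$ is complete.

Finally, every affinity of $\AG(2,q)$ which preserves $D$ induces a collineation of $H(r^2)$. The homotheties $(X,Y)\mapsto(\lambda X,\lambda Y)$ permute the conics $XY=c$, with $c$ a non-square, transitively. So any two arcs of the same type are equivalent. \eop \\

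\begin{theorem}
For odd $r\ge9$ the dual of $H(r^2)$ has exactly one oval, up to collineation.
\end{theorem}
{\em Proof}. \quad
In a plane of odd order, passing to the set of tangents is a bijection from the ovals of the plane onto the ovals of its dual. It commutes with collineations, so Theorem \ref{hall} applies. \eop \\

\begin{theorem}
Let $\mathcal I$ be an inversive plane of odd order $q>40$. Assume that the internal affine plane at some point is an $m$-modification of $\AG(2,q)$ with $m\le q/4-\sqrt q$. Then this affine plane is $\AG(2,q)$. In particular, for odd $r\ge9$ the affine Hall plane of order $r^2$ does not extend to an inversive plane.
\end{theorem}
{\em Proof}. \quad
Three non-collinear points of the internal plane lie on a circle of $\mathcal I$ which is an oval of its projective closure. By Theorem \ref{ovals} they lie on a conic, so they are not collinear in $\AG(2,q)$. Hence each line of $\AG(2,q)$ is a line of the internal plane. \eop \\

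\section{Remark}

Theorem \ref{ovals} can fail for $m=(q-1)/2$, so its range for $m$ is best possible up to a factor of about $2$. Let $q=r^2$ be odd and let $E\subseteq\GF(r)^*$. The Andr\'e plane $A(E)$ arises by replacing the lines $Y=\mu X+b$ with $\mu^{r+1}\in E$ by the sets $Y=\mu X^r+b$.

Take for $E$ the set of non-squares of $\GF(r)$. The three slopes determined by three affine points of $XY=1$ have a product whose norm is a square of $\GF(r)$. So these points are not on a new line, and $XY=1$ is an oval of $A(E)$. The map $(X,Y)\mapsto(X^r,Y)$ carries $A(E)$ to $A(\GF(r)^*\setminus E)$, which is a $\frac{q-1}{2}$-modification of $\AG(2,q)$. The image of the oval has affine part $X^rY=1$. It contains $r+1$ points of the line $Y=X$, so it lies on no conic.

The exact threshold for $m$ is left open. The Hall planes of orders $9$, $25$ and $49$, and planes of even order, are not covered by these results.

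\end{document}
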